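# THE 6-THEOREM BY FLIPPING EDGES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

By Thurston's hyperbolic Dehn surgery theorem [17], filling the cusps of a finite volume hyperbolic 3-manifold gives a hyperbolic manifold, once finitely many slopes on each cusp have been excluded. One can often recognise a good slope by measuring it. Given a horoball neighbourhood $N$ of the cusps, the *length* of a slope is that of its Euclidean geodesic representative on $\partial N$. Gromov and Thurston showed that filling along slopes longer than $2\pi$ produces a negatively curved manifold [2]. Lackenby [11] and Agol [1] found that the main topological consequences persist down to length $6$. Our purpose is to give a short and elementary proof of their theorem.

**Theorem 3.1.** *Suppose that the interior of the compact orientable 3-manifold $M$ is complete hyperbolic of finite volume. Choose slopes $s_1,\dots,s_n$, one on each boundary torus, all of length greater than $6$ with respect to some horoball neighbourhood $N$ of the cusps. Then the filled manifold $M(s_1,\dots,s_n)$ is irreducible and atoroidal, it is not Seifert fibred, and its fundamental group is infinite and word hyperbolic.*

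Both original proofs bound from below the area of a pleated planar surface. Lackenby integrates over the complement of a geodesic spine. Agol constructs disjoint cusps in the intrinsic metric of the surface and applies Böröczky's packing theorem [3]. Word hyperbolicity then takes a second argument. This uses a surface spun about a closed geodesic, an area estimate for the homotopy to that geodesic, and a version of Gabai's Ubiquity theorem, which is proved in [11] using cone manifolds. The later accounts in [9] and [15] retain the area argument.

We need none of these tools, nor any geometrisation theorem. We triangulate the planar surface and measure each edge by its lambda length, which is at least $1$. If a triangle has lambda lengths $a,b,e$, then its three corners contribute
$$\frac{a}{be}+\frac{b}{ae}+\frac{e}{ab}$$
to the length of the boundary. This is at most $3$ when $a,b,e$ satisfy the triangle inequalities. To arrange that they do, we choose the triangulation minimising the sum of the products $abe$. A planar surface has fewer than two triangles per boundary component, and so the number $6$ appears. If the surface has some free boundary, the triangle inequalities may fail, but the errors telescope. Thus a single estimate gives irreducibility, the infinite order of the core curves, and the linear isoperimetric inequality.

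Several ingredients are borrowed.

- Lambda lengths and the formulae of Lemma 2.2 are due to Penner [13]. For their three-dimensional forms, see [8] and [12].
- The triangulation we choose is an analogue of that of Epstein and Penner [7], which Weeks [18] finds by flipping edges. The way in which a failed triangle inequality propagates in Lemma 2.4 is Penner's [13, Lemma 5.2], [14].
- Straightening ideal triangles goes back to Thurston [17].
- The cutting along arcs in Proposition 3.2 is a variant of that in [11] and [1]. A map collapsing the cusps onto the core curves also occurs in [11].

What appears to be new is the use of flips in place of the area estimate, together with the resulting treatment of free boundary. Every step that is borrowed is proved below. We quote only textbook 3-manifold topology and two standard facts about word hyperbolic groups, which are stated in Section 3.

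Section 2 contains the estimate, and Section 3 deduces the theorem.

## 2. A length estimate for planar surfaces

Throughout, $M$, $N$ and $s_1,\dots,s_n$ are as in Theorem 3.1, with $n\ge1$. After shrinking $N$ slightly, we may suppose that it consists of disjoint embedded cusps $T_i\times[1,\infty)$, with metrics $(g_i+dz^2)/z^2$, where $g_i$ is Euclidean. Let $\ell>6$ be the least of the slope lengths. We regard $\partial M$ as the union of the tori $T_i\times\{\infty\}$, with the metrics $g_i$, and use $1/z$ as a smooth co-ordinate near $\partial M$. Lengths in $\partial M$ therefore agree with lengths in $\partial N$.

The universal cover $\tilde M$ consists of $\mathbb H^3$ together with a Euclidean plane $\Pi_A$ for each horoball $A$ covering a component of $N$. A non-trivial covering transformation preserves at most one of these planes. For distinct horoballs $A$ and $B$, a unique geodesic runs from $\Pi_A$ to $\Pi_B$. Its *lambda length* is
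$$\lambda(A,B)=\exp\big(d(A,B)/2\big)\ \ge\ 1 .$$
Since the complement of the cusps is compact, only finitely many values of $\lambda$ lie below any given bound.

A path in $M$ with both ends on $\partial M$ is *degenerate* if it can be homotoped into $\partial M$ with its ends fixed. Otherwise, a lift of it joins distinct planes $\Pi_A$ and $\Pi_B$, and we give it the lambda length $\lambda(A,B)$.

A *polygon* is a loop in $M$ made of $m$ geodesics running from $\partial M$ to $\partial M$, called its *sides*, alternating with paths in $\partial M$. We allow $m=0$, meaning a loop in $\partial M$. The *perimeter* $P$ is the sum of the lambda lengths of the sides. Note that $m\le P$.

A *diagram* for a polygon $\gamma$ is a map $f\colon F\to M$, where $F$ is a disc with $k\ge0$ holes. The outer boundary is sent to $\gamma$, and the boundary of each hole is sent to a loop in $\partial M$ representing a multiple, possibly zero, of some $s_i$. Let $\partial_0F$ be $\partial F$ with the interiors of the sides removed. By an *arc* we mean a properly embedded arc in $F$ with ends in $\partial_0F$. It is *essential* unless it separates $F$ into two pieces, one of which is a disc containing no side. The diagram is *reduced* if no hole represents the zero multiple and no essential arc has degenerate image.

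**Theorem 2.1.** *If a reduced diagram has $k$ holes, $m$ sides and perimeter $P$, and $2k+m\ge3$, then*
$$(\ell-6)\,k\ \le\ 4P-6 .$$

Fix such a diagram. A *triangulation* of $F$ is a collection of disjoint essential arcs cutting it into hexagons, each having three *edges* (arcs or sides) that alternate with three *corners* in $\partial_0F$. If each component of $\partial_0F$ is collapsed to a point, this is an ordinary triangulation with those points as vertices, identifications being allowed. We therefore call the hexagons *triangles*. Triangulations exist because $2k+m\ge3$. By Euler characteristic, the number of triangles is
$$t=2k+m-2 .$$
Since the diagram is reduced, every edge has a lambda length. We use the same letter for an edge and its lambda length.

Given a triangulation, we can *straighten* $f$. Lift it to the universal covers. The corners of each triangle go into three planes, which are distinct because no edge is degenerate. Equivariantly, send each edge to the geodesic joining the relevant planes, and send each triangle to the closure in $\tilde M$ of the ideal triangle that these geodesics bound. As $\tilde M$ and the planes are contractible, the new map is homotopic to $f$, by a homotopy that fixes the sides and keeps $\partial_0F$ in $\partial M$. The straightened map has area $\pi t$, and it sends each corner to a Euclidean segment.

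**Lemma 2.2.** *Let $A,B,C$ be distinct horoballs. The geodesics from $\Pi_B$ and $\Pi_C$ meet $\Pi_A$ in points whose distance apart is*
$$\frac{\lambda(B,C)}{\lambda(A,B)\,\lambda(A,C)} .$$
*If $D$ is a fourth horoball, then*
$$\lambda(A,B)\lambda(C,D)\le\lambda(A,C)\lambda(B,D)+\lambda(A,D)\lambda(B,C).$$

*Proof.* Take $A=\{z\ge1\}$ in the upper half space. Let $B$ and $C$ touch the boundary plane at $u$ and $v$, and have Euclidean diameters $\delta_B$ and $\delta_C$. The distance we want is $|u-v|$. We have $\lambda(A,B)=\delta_B^{-1/2}$ and $\lambda(A,C)=\delta_C^{-1/2}$. Inversion in the unit sphere about $u$ takes $B$ to $\{z\ge1/\delta_B\}$, and takes $C$ to a horoball of diameter $\delta_C/|u-v|^2$. So $\lambda(B,C)=|u-v|(\delta_B\delta_C)^{-1/2}$, which is the first statement.

The second is the triangle inequality in $\Pi_A$ for the three points determined by $C$, $B$ and $D$, multiplied by $\lambda(A,B)\lambda(A,C)\lambda(A,D)$. $\square$

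Call a triangle *bad* if its edges can be labelled so that $e>a+b$. In this case, $e$ is its *long edge* and $e-a-b$ is its *excess*. All other triangles have excess zero.

**Lemma 2.3.** *The three corners of a straightened triangle have total length at most $3$ plus its excess.*

*Proof.* Let the edges be $1\le a\le b\le e$. By Lemma 2.2, the total length is
$$h=\frac{a}{be}+\frac{b}{ae}+\frac{e}{ab}=\frac{a^2+b^2+e^2}{abe}.$$
If the triangle is not bad, then $0\le e-b\le a$, and so
$$a^2+b^2+e^2=a^2+(e-b)^2+2be\le ab+a(e-b)+2be=ae+2be\le3abe .$$
If $e=a+b+x$ with $x>0$, then
$$h\le\frac{a+b}{e}+\frac1a+\frac1b+\frac{x}{ab}\le3+x.\qquad\square$$

**Lemma 2.4.** *Some triangulation of $F$ has total excess at most $P$.*

*Proof.* Define the *weight* of a triangle to be the product of its three lambda lengths. Choose a triangulation of least total weight. There is one, because only finitely many total weights lie below any given bound.

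Consider a bad triangle, with $e>a+b$, and suppose that $e$ is not a side of the polygon. The triangle across $e$ is a different one, since $e$ equals neither $a$ nor $b$. Label its other edges $c$ and $d$, so that $a,b,c,d$ run in order around the quadrilateral formed by the two triangles. Flipping $e$ to the other diagonal $e'$ gives another triangulation, and so by minimality
$$e(ab+cd)\le e'(ad+bc).$$
Lift the quadrilateral to $\tilde M$. Any two of its four horoballs are joined by an edge of one of the two triangulations, so they are distinct. Hence $ee'\le ac+bd$, by Lemma 2.2. Therefore
$$e^2(ab+cd)\le(ac+bd)(ad+bc)=cd\,(a+b)^2+ab\,(c-d)^2 .$$
As $e>a+b$, this forces $|c-d|>e$. So the triangle across $e$ is also bad, and $e$ is one of its two shorter edges.

Now add up $e-a-b$ over the bad triangles. Each positive term $e$ is either a side of the polygon or is cancelled by the negative term $-e$ from the triangle across it. The sum is thus at most $P$. $\square$

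*Proof of Theorem 2.1.* Straighten $f$ using the triangulation of Lemma 2.4. The boundary of each hole is a union of corners. It represents a non-zero multiple of some $s_i$, and so has length at least $\ell$. By Lemmas 2.3 and 2.4,
$$\ell k\le3t+P=6k+3m-6+P\le 6k+4P-6.\qquad\square$$

Planarity entered only in counting the triangles. A surface $F$ of any genus, with $\chi(F)<0$ and no sides, has $2|\chi(F)|$ triangles. In that case the same argument recovers Agol's bound of $6|\chi(F)|$ on the total length of the boundary slopes [1, Theorem 5.1].

## 3. Dehn filling along slopes longer than 6

We now prove the main result.

**Theorem 3.1.** *Suppose that the interior of the compact orientable 3-manifold $M$ is complete hyperbolic of finite volume. Choose slopes $s_1,\dots,s_n$, one on each boundary torus, all of length greater than $6$ with respect to some horoball neighbourhood $N$ of the cusps. Then the filled manifold $M(s_1,\dots,s_n)$ is irreducible and atoroidal, it is not Seifert fibred, and its fundamental group is infinite and word hyperbolic.*

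Write $W=M(s_1,\dots,s_n)$, and give it any Riemannian metric. We use two standard facts about word hyperbolic groups.

- If, for $L\ge1$, every null-homotopic loop of length at most $L$ in a closed Riemannian manifold bounds a Lipschitz disc of area $O(L)$, then its fundamental group is word hyperbolic. This is the linear case of the Filling Theorem [4], [6].
- A word hyperbolic group has no subgroup $\mathbb Z\oplus\mathbb Z$ [5].

Form $W$ by replacing each $T_i\times[1,\infty]$ with a solid torus $D^2\times S^1$, where $T_i=\partial D^2\times S^1$ and $\partial D^2$ has slope $s_i$. Let $K$ be the union of the core curves. Define $q\colon M\to W$ to be the identity outside the cusps, and on $T_i\times[1,\infty]$ set
$$q(u,v,z)=\big(\max\{2-z,0\}\,u,\ v\big).$$
This map has three evident properties.

1. It induces a surjection of fundamental groups, whose kernel is normally generated by the $s_i$.
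2. It sends $\partial M$ to $K$. A loop in $T_i\times\{\infty\}$ is a multiple of $s_i$ exactly when its image is null-homotopic in $K$.
3. It multiplies areas by at most a constant $\kappa$. Indeed, it sends $\{z\ge2\}$ into the 1-manifold $K$, and it is Lipschitz on the remaining compact part of $M-\partial M$.

Paths are taken to be piecewise smooth, and discs in $W$ to be Lipschitz. Note that a homotopy within $K$ has zero area.

**Proposition 3.2.** *Let $\gamma$ be a polygon of perimeter $P$ such that $q\gamma$ is null-homotopic in $W$. Then $q\gamma$ bounds a disc of area at most $\mu P$, where*
$$\mu=\kappa\pi\Big(1+\frac{8}{\ell-6}\Big).$$
*If $\gamma$ has no sides, then $q\gamma$ is null-homotopic in $K$.*

*Proof.* By property 1, $\gamma$ has a diagram $f\colon F\to M$. We argue by induction on $m+k$, where $m$ is the number of sides and $k$ is the number of holes.

Suppose first that the diagram is not reduced. A hole representing the zero multiple can be filled in, which lowers $k$. So we may assume that some essential arc $\alpha$ has degenerate image. Homotope $f$, keeping it fixed on $\partial F$, until $f(\alpha)\subset\partial M$. Then cut $F$ along $\alpha$. There are three cases.

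(i) *The arc joins different components of $\partial F$.* We obtain a diagram with one hole fewer. Either two holes have merged, or a hole has merged with the outer boundary. In the latter event, the sides are unchanged, and $q\gamma$ is altered only by inserting a loop that is null-homotopic in $K$. In both events the inductive hypothesis gives the result.

(ii) *Both ends lie on the outer boundary.* We obtain two diagrams, whose perimeters sum to $P$. Since $\alpha$ is essential, each has a smaller value of $m+k$. Glue the two discs supplied by the inductive hypothesis along $qf(\alpha)$. If $m=0$, both discs may be taken in $K$.

(iii) *Both ends lie on one hole.* The piece not containing the outer boundary is a diagram with no sides and with $j$ holes, where $1\le j<k$. By induction and property 2, its outer boundary is a multiple of some $s_i$. The same is therefore true of the enlarged hole in the other piece. So that piece is a diagram for $\gamma$ with $k-j$ holes, and induction applies again.

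Now suppose that the diagram is reduced and that $2k+m\ge3$. Theorem 2.1 shows that $P>0$, so that $\gamma$ has sides. It also gives
$$t=2k+m-2\le\Big(1+\frac{8}{\ell-6}\Big)P .$$
Straighten $f$, compose it with $q$, and cap off the holes with discs in $K$. Straightening changes $q\gamma$ only by a homotopy of its subpaths in $K$. Hence $q\gamma$ bounds a disc of area at most $\kappa\pi t\le\mu P$.

There remain the reduced diagrams with $2k+m\le2$. The case $k=1$, $m=0$ does not occur. For the non-trivial covering transformation given by the hole would preserve the planes at both ends of a lifted spanning arc, making that arc degenerate. So $k=0$, and $\gamma$ lifts to a loop in $\tilde M$.

If $m=0$, this loop lies in one plane, and $q\gamma$ is null-homotopic in $K$. We cannot have $m=1$, because a side joins distinct planes. If $m=2$, the loop runs along a geodesic and back, with a closed path in a plane at each end. Then $q\gamma$ bounds a disc of area zero. $\square$

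*Proof of Theorem 3.1.* **The group $\pi_1(W)$ is infinite.** Each component of $K$ is homotopic to the image under $q$ of a loop in $\partial M$. Apply the last statement of Proposition 3.2 to the powers of this loop. It shows that the core curve has infinite order.

**The group $\pi_1(W)$ is word hyperbolic.** Take a basepoint in $\partial M$. Every based loop in $M$ is homotopic to a polygon with at most one side, so finitely many polygons $\gamma_1,\dots,\gamma_r$ generate $\pi_1(M)$.

Consider a null-homotopic loop in $W$ of length at most $L$, where $L\ge1$. Divide it into at most $L+1$ pieces of length at most $1$, and join the division points to the basepoint by shortest paths. This gives loops of bounded length. By compactness, each is homotopic, through a bounded area, to a word of bounded length in the $q\gamma_j$. So a homotopy of area $O(L)$ takes the original loop to $q\gamma$, where $\gamma$ is a word of length $O(L)$ in the $\gamma_j$. This $\gamma$ is a polygon of perimeter $O(L)$. By Proposition 3.2, $q\gamma$ bounds a disc of area $O(L)$, as required.

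**The manifold $W$ is irreducible.** Here we view $W$ as $M$ with solid tori attached. Recall that, being hyperbolic, $M$ is irreducible, its boundary is $\pi_1$-injective, and its properly embedded incompressible annuli are boundary parallel [15].

Suppose that some embedded sphere in $W$ bounds no ball. Choose such a sphere $S$ meeting the solid tori in $p$ meridian discs, with $p$ minimal, and let $F=S\cap M$. Compressing $F$ would give two spheres with fewer meridian discs, at least one of which bounds no ball. So $F$ is incompressible, and hence $\pi_1$-injective by the Loop Theorem [10]. The first two properties of $M$ exclude $p=0$ and $p=1$. If $p=2$, then $F$ is boundary parallel, so $S$ lies in a solid torus and bounds a ball. Thus $p\ge3$, and $F$ is a diagram with no sides and $p-1$ holes.

This diagram is reduced. For let $\alpha$ be an essential arc, and take a regular neighbourhood of its union with the boundary components that it meets. This is a pair of pants, none of whose boundary curves bounds a disc in $F$. Its fundamental group is free of rank two and injects into $\pi_1(F)$, hence into $\pi_1(M)$. If $\alpha$ were degenerate, this group would be conjugate into the abelian group of a boundary torus, which is absurd. Theorem 2.1 now gives $(\ell-6)(p-1)\le-6$, a contradiction.

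**The manifold $W$ is atoroidal and not Seifert fibred.** An incompressible torus would give a subgroup $\mathbb Z\oplus\mathbb Z$ of $\pi_1(W)$. So would a Seifert fibration, because a closed orientable irreducible Seifert fibre space with infinite fundamental group is finitely covered by a circle bundle over a surface of positive genus [16]. Both are ruled out by word hyperbolicity. $\square$
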